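\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathfrak d}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\bR}{\mathbf R}
\newcommand{\g}{\mathbf g}
\newcommand{\ep}{\varepsilon}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\newtheorem{thm}{Theorem}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thms}{Main result (informal)}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension-free estimates for Riesz transforms]{A necessary and sufficient condition for dimension-free $L^p$ estimates of Riesz transforms associated with orthogonal expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wr\'obel proved that vectors of Riesz transforms on products of weighted intervals have $L^p$ norms at most $24(1+\sqrt K)(p^*-1)$. He assumed a sign condition on certain commutators and a pointwise lower bound, with constant $K$, on the potential. We replace the second assumption by one which is necessary and sufficient. For every $1<p<\infty$, the supremum of the norms over the tensor powers of a one-dimensional system is comparable to the square root of the best constant in a one-dimensional inequality of Hardy type. Under Wr\'obel's assumptions we lower the bound to $p^*-1$. For $p<2$ we also dispense with the commutator condition, except at one critical exponent.
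\end{abstract}

\maketitle

\section{Introduction}

Stein \cite{St1} discovered that the $L^p(\R^d)$ norm of $\nabla(-\Delta)^{-1/2}$, $1<p<\infty$, stays bounded as $d\to\infty$. Ba\~nuelos and Wang \cite{BW} bounded it by $2(p^*-1)$, where $p^*=\max(p,p/(p-1))$, and Arcozzi \cite{Ar} obtained the same constant in Gauss space.

Working in the framework of Nowak and Stempak \cite{NS1}, Wr\'obel \cite{Wr} extended Stein's theorem to products $X=X_1\times\dots\times X_d$ of weighted intervals. One is given operators $\delta_i=\dd_i+q_i(x_i)$, with $\dd_i=p_i(x_i)\partial_{x_i}$, and constants $a_i\ge0$. One then sets
$$L=\sum_i(\delta_i^*\delta_i+a_i)=\sum_i\dd_i^*\dd_i+r,\qquad \bR=(\delta_1L^{-1/2},\dots,\delta_dL^{-1/2}).$$
The potential $r$ and the commutators $v_i=[\delta_i,\delta_i^*]$ are functions. Besides some technical conditions, Wr\'obel assumes that
\begin{align}
&v_i\ge0,\qquad i=1,\dots,d,\tag{A1}\label{A1}\\
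&\textstyle\sum_iq_i^2\le Kr,\qquad\text{where } r\ge0.\tag{A2}\label{A2}
\end{align}
His conclusion is $\|\bR\|_{p\to p}\le24(1+\sqrt K)(p^*-1)$.

Our aim is to find the exact condition which should stand in place of \eqref{A2}. Let $\kappa_p\in(0,\infty]$ be the best constant in the inequality
\begin{equation}\label{hardy}
\int_X\Big|\frac2p\,\dd h+qh\Big|^2d\mu\le\kappa\int_X\Big(\frac4{pp'}|\dd h|^2+rh^2\Big)d\mu,\qquad h\in C_c^\infty(X).
\end{equation}
This definition suits the Friedrichs extension of $L$; other boundary conditions are treated in Section \ref{sec:pre}. By the Cauchy--Schwarz inequality, \eqref{A2} gives $\kappa_p\le K+1/(p-1)$. However, \eqref{hardy} also admits potentials which change sign or are unbounded from below.

\begin{thms}
Let $\bR^{(d)}$ be built from $d$ copies of a one-dimensional system which satisfies \eqref{A1} and has the constant $\kappa_p$. Then, with an absolute constant $C$,
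$$\sqrt{\kappa_p}\le\sup_d\|\bR^{(d)}\|_{p\to p}\le C(p^*)^2\sqrt{\kappa_p},\qquad1<p<\infty.$$
The upper bound holds also for products of different systems. If \eqref{A1} holds and $r\ge0$, in particular under the assumptions of \cite{Wr}, then
$$\|\bR\|_{p\to p}\le p^*-1.$$
\end{thms}

The precise statements are Theorems \ref{thm:main} and \ref{thm:sharp}. The first one decides every exponent, including the critical ones. Both outcomes occur there: for Jacobi functions the lower critical exponent admits a dimension-free bound and the upper one does not (Section \ref{sec:exa}). Theorem \ref{thm:sharp} holds for a wider class than stated above, and in that class $p^*-1$ is optimal for each $p$. Finally, Theorem \ref{thm:free} removes \eqref{A1} for $p<2$, apart from one exponent.

We turn to related work. Ouyang, Spector and Stockdale \cite{OSS} used an obstacle problem to prove a dimension-free weak type $(1,1)$ bound on $\R^d$. Their method has been carried over to manifolds \cite{CJLL} and to magnetic Schr\"odinger operators \cite{Ou}, and used for sharp weak type inequalities \cite{BHV}. It requires a semigroup which contracts $L^1$, and so it is not available in Theorem \ref{thm:main}. Negative subcritical potentials are treated by Assaad and Ouhabaz \cite{AO} under heat kernel bounds, and by Poggio \cite{Po} in a bilinear embedding. On $\R^d$, Ba\~nuelos and Os\k{e}kowski \cite{BO} have recently obtained constants below $p^*-1$ for $p\ge4/3$, $p\ne2$, and the constant $3/(2(p-1))$ for $p<4/3$. Theorem \ref{thm:sharp} improves the latter but not the former.

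The upper bound in Theorem \ref{thm:main} follows the Littlewood--Paley scheme of \cite{St2}, with the bilinear formula of \cite{Wr}, the symmetrization of \cite{NS2} and a theorem of Xu \cite{Xu}. The difficulty is that the semigroup is known to be contractive only between $p$ and $p'$. The lower bound comes from the law of large numbers. Theorem \ref{thm:sharp} combines a vector-valued form of the decomposition of \cite{OSS,CJLL} with Burkholder's function \cite{Bu} and the integration method described in \cite{Os}. Theorem \ref{thm:free} compares the square roots of two operators, in the spirit of \cite{Dz}.

Several questions remain open. We do not find the best constant under \eqref{A1} and \eqref{A2}; it is unknown even on $\R^d$. We do not claim that the factor $(p^*)^2$ is optimal. Without \eqref{A1} we leave undecided the critical exponent below $2$. We also give no criterion without \eqref{A1} for $p>2$, where already one-dimensional transforms with $q=0$ can be unbounded \cite{HS}.

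\medskip
{\bf Notations.} Functions are real-valued, $|\cdot|$ is the Euclidean norm, and $p'=p/(p-1)$. We write $\delta=(\delta_i)$, $\dd=(\dd_i)$, $q=(q_i)$ and $\gamma=2/p-1$, so that $4/(pp')=1-\gamma^2$. The $L^p$ norm of an operator on $L^2$ is computed on $L^2\cap L^p$. Constants $C$ never depend on $d$.

\section{Preliminaries}\label{sec:pre}

Let $X_i$ be an open interval, bounded or not, with a measure $d\mu_i=w_i\,dx_i$. The functions $w_i>0$, $p_i\ne0$ and $q_i$ are smooth. By $\delta_i$ we mean a closed operator in $L^2(\mu_i)$ whose domain contains $C_c^\infty(X_i)$ and which acts as $\dd_i+q_i$ in the sense of distributions. We call $(\mu_i,\delta_i,a_i)$ a \emph{one-dimensional system}. The spectrum need not be discrete.

Put $\mu=\bigotimes\mu_i$, $A=\sum a_i$, and
$$L_i=\delta_i^*\delta_i+a_i,\quad N_i=\delta_i\delta_i^*+a_i,\quad L=\sum_iL_i,\quad M_i=N_i+\sum_{j\ne i}L_j.$$
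Let $M=\operatorname{diag}(M_i)$, acting on $L^2(X;\R^d)$. As differential expressions, $L=\tilde L+r$ and $M_i=L+v_i$, where $\tilde L=\sum\dd_i^*\dd_i$. The form of $L$ is $\E(h)=\|\delta h\|_2^2+A\|h\|_2^2$.

With $\Pi$ the projection onto $(\ker L)^\perp$, the operator $\bR=\delta L^{-1/2}\Pi$ is a contraction on $L^2$. The polar decomposition of $\delta_i$ gives
\begin{equation}\label{inter}
\bR\,\phi(L)=\phi(M)\,\bR,\qquad\delta\,\phi(L)f=\phi(M)\,\delta f,
\end{equation}
for bounded Borel functions $\phi$ and $f\in\Dom L^{1/2}$. We write $P_t=e^{-tL^{1/2}}$ and $Q_t=e^{-tM^{1/2}}$. We shall often use the fact that the derivatives of a Sobolev function vanish a.e.\ on its zero set.

Condition \eqref{A1} will be used in the following form, which takes the boundary conditions into account:
\begin{equation}\tag{A1$^*$}\label{A1s}
|e^{-tN_i}g|\le e^{-tL_i}|g|,\qquad t>0,\quad i=1,\dots,d.
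\end{equation}
It implies that $e^{-tL}$ preserves positivity. By Minkowski's inequality it also gives
\begin{equation}\label{dom}
|e^{-tM}\g|\le e^{-tL}|\g|.
\end{equation}

A system is of \emph{Friedrichs type} if $C_c^\infty(X_i)$ is a core for each $\delta_i$. Then $L$ is a Friedrichs extension and $e^{-tL}$ preserves positivity. If $C_c^\infty(X_i)$ is a core for $\delta_i^*$ as well, then \eqref{A1} implies \eqref{A1s}. This is the usual comparison of Friedrichs extensions with ordered potentials.

In \cite{Wr} one has instead an orthonormal basis of smooth eigenfunctions $\varphi^i_k$, subject to conditions (T1)--(T3). These include the following.
\begin{itemize}
\item[(T1)] $\sk{\delta_i\varphi^i_k}{\delta_i\varphi^i_l}=\sk{\delta_i^*\delta_i\varphi^i_k}{\varphi^i_l}$.
\item[(T2)] $p_i^2w_i\phi'\to0$ at both ends of $X_i$, for $\phi=\varphi^i_k$ and $\phi=\delta_i\varphi^i_k$.
\item[(T3)] The span $\mathcal S$ of the tensor products of the $\varphi_k^i$, and each $\delta_i\mathcal S$, are dense subspaces of $L^s$, $1\le s<\infty$.
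\end{itemize}
If $\delta_i$ is closed from the span of the $\varphi_k^i$, then our $L$, $M_i$ and $\bR$ are those of \cite{Wr}.

\begin{lema}\label{lem:T}
Assume {\rm(T1)--(T3)}.
\begin{enumerate}
\item[(i)] If $r\ge0$, then $e^{-tL}$ contracts $L^1$.
\item[(ii)] If $r+v_i\ge0$ for all $i$, then $e^{-tM}$ contracts $L^1(X;\R^d)$.
\item[(iii)] If \eqref{A1} holds and $r$ is bounded from below, then \eqref{A1s} holds.
\end{enumerate}
\end{lema}

\begin{proof}
Let $z(t)$ be a vector whose components are of the form $e^{-tL}f$, $f\in\mathcal S$, or $e^{-tM_i}g$, $g\in\delta_i\mathcal S$. Thus $\partial_tz_j=-\tilde Lz_j-V_jz_j$, where $V_j$ is $r$ or $r+v_i$. For a closed convex cone $\mathcal C$ put
$$\Phi(z)=(\ep^2+\operatorname{dist}(z,\mathcal C)^2)^{1/2}-\ep.$$
This function is convex, its gradient is bounded and Lipschitz, and $0\le z\cdot\nabla\Phi\le2\Phi$.

Integrate $\nabla\Phi(z)\cdot\tilde Lz$ by parts over compact boxes which exhaust $X$. The interior term is non-negative by convexity. By (T2) and (T3) the boundary terms tend to $0$, uniformly for bounded $t$. Hence, if $\sum V_jz_j\partial_j\Phi\ge-c\Phi$ with $c\ge0$, then
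$$\int\Phi(z(t))\,d\mu\le e^{ct}\int\Phi(z(0))\,d\mu.$$
The functional $\int\Phi$ is continuous on $L^2$, so this holds for all initial data in $L^2$.

For (i) and (ii) take $\mathcal C=\{0\}$, $c=0$, and let $\ep\to0$. For (iii) work on $X_i$, where the potential is again bounded from below. Take $z=(e^{-tL_i}|g|,e^{-tN_i}g)$ and $\mathcal C=\{|z_2|\le z_1\}$. Then $\Phi(z(0))=0$, and $z_2\partial_2\Phi\ge0$ because $\Phi$ is even in $z_2$. Therefore $z(t)\in\mathcal C$.
\end{proof}

We now define the substitute for \eqref{A2}. Let $\D_p=\{f\in\Dom L\colon f,Lf\in L^p\}$. If $e^{-tL}$ contracts $L^p$, then $\kappa_p(L)\in(0,\infty]$ denotes the best constant in
\begin{equation}\tag{A2$_p$}\label{A2p}
\int_{\{f\ne0\}}|\delta f|^2|f|^{p-2}\,d\mu\le\kappa\int_XLf\,|f|^{p-2}f\,d\mu,\qquad f\in\D_p.
\end{equation}
Otherwise we set $\kappa_p(L)=\infty$. In the contractive case the semigroup is strongly continuous on $L^2\cap L^p$, and $\D_p$ is the domain of its generator there.

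\begin{lema}\label{lem:tensor}
We have $\kappa_p(L)\le\max_i\kappa_p(L_i)$.
\end{lema}

\begin{proof}
Assume that the maximum is finite. By Fubini's theorem $e^{-tL}$ contracts $L^p$, and \eqref{A2p} holds on the algebraic tensor product of the spaces $\D_p(L_i)$. This subspace is invariant and dense in $L^2\cap L^p$, so it is a core for the generator. Convergence in the graph norm implies convergence of $\delta f$ in $L^2$, and Fatou's lemma finishes the proof.
\end{proof}

Write $\E_p(h)=\E(h)-\gamma^2\|\dd h\|_2^2$. For $h\in C_c^\infty(X)$ this is the integral on the right of \eqref{hardy}.

\begin{prop}\label{pro:form}
For a system of Friedrichs type, $\kappa_p(L)$ is the best constant in \eqref{hardy}. If $\E_p(h)<0$ for some $h\in C_c^\infty(X)$, then $e^{-tL}$ does not contract $L^p$.
\end{prop}

\begin{proof}
Given $h$, choose a cutoff $\chi\ge0$, equal to $1$ on the support of $h$, whose positive powers are all smooth. Put $f=\chi(h^2+\ep^2)^{1/p}$. The two sides of \eqref{A2p} for $f$ are those of \eqref{hardy} for $f^{p/2}$, and $f^{p/2}\to|h|$ in $H^1$ as $\ep\to0$. So \eqref{A2p} implies \eqref{hardy}. Contractivity forces $\sk{Lf}{f^{p-1}}\ge0$, which gives the second assertion.

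Conversely, assume \eqref{hardy}. The case $p=2$ is clear, so let $p\ne2$. As $\E_p\ge0$, the form norm is equivalent to $\|h\|_2+\|\dd h\|_2+\|qh\|_2$. Hence \eqref{hardy} extends to the form domain, and this domain is stable under the following truncations (cf.\ \cite{LSV}). For $f\in\Dom L$ let
$$\theta=\min(n,\max(|f|,1/n)),\qquad h=f\theta^{p/2-1},\qquad\psi_n(f)=f\theta^{p-2}.$$
On $E_n=\{1/n<|f|<n\}$ we have
$$|f|^{p/2-1}\delta f=\delta h+\gamma\dd h=\tfrac2p\dd h+qh,\qquad|f|^{1-p/2}\delta\psi_n(f)=\delta h-\gamma\dd h.$$
Off $E_n$ we have $\delta f\cdot\delta\psi_n(f)=|\delta h|^2$. Therefore
\begin{equation}\label{trunc}
\sk{Lf}{\psi_n(f)}\ge\E_p(h)\ge\kappa^{-1}\int_{E_n}|\delta f|^2|f|^{p-2}\,d\mu.
\end{equation}
Let $\Psi_n$ be the primitive of $\psi_n$ vanishing at $0$. By \eqref{trunc}, $\int\Psi_n(e^{-tL}f)\,d\mu$ is non-increasing in $t$. Taking $f\in C_c^\infty(X)$ and $n\to\infty$ we see that $e^{-tL}$ contracts $L^p$. Since $|\psi_n(f)|\le|f|+|f|^{p-1}$, letting $n\to\infty$ in \eqref{trunc} gives \eqref{A2p}.
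\end{proof}

\section{General results for Riesz transforms}\label{sec:gen}

When all $d$ factors equal one system $(\mu_1,\delta_1,a_1)$, we write $\bR^{(d)}$ for $\bR$. Our principal result is the following.

\begin{thm}\label{thm:main}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] Under \eqref{A1s} we have $\|\bR\|_{p\to p}\le C(p^*)^2\sqrt{\kappa_p(L)}$, with an absolute constant $C$.
\item[(b)] If $e^{-tL_1}$ preserves positivity, then $\sup_d\|\bR^{(d)}\|_{p\to p}\ge\sqrt{\kappa_p(L_1)}$. If in addition $e^{-tL_1}$ does not contract $L^p$, then $\|\bR^{(d)}\|_{p\to p}\ge c\,b^d$ for some $c>0$ and $b>1$.
\end{enumerate}
Consequently, under \eqref{A1s},
$$\sqrt{\kappa_p(L_1)}\le\sup_d\|\bR^{(d)}\|_{p\to p}\le C(p^*)^2\sqrt{\kappa_p(L_1)}.$$
\end{thm}

For non-negative potentials there is an explicit constant.

\begin{thm}\label{thm:sharp}
If $e^{-tL}$ contracts $L^1$, then $\|\bR\|_{p\to p}\le1/(p-1)$ for $1<p\le2$. If $e^{-tM}$ contracts $L^1(X;\R^d)$, then $\|\bR\|_{p\to p}\le p-1$ for $2\le p<\infty$. Neither constant can be lowered for any $p$, even when $d=1$.
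\end{thm}

By Lemma \ref{lem:T} and the identity $\bR=\bR\Pi$, the assumptions of \cite{Wr} thus give
\begin{equation}\label{wrobel}
\|\bR f\|_p\le(p^*-1)\|\Pi f\|_p,\qquad1<p<\infty.
\end{equation}
Only the inequalities $r\ge0$ and $r+v_i\ge0$ are used here, and $K$ plays no role.

The third result makes no assumption on the commutators.

\begin{thm}\label{thm:free}
Consider a system of Friedrichs type and let $1\le p_-<p<2$. If $\E_{p_-}\ge0$ on $C_c^\infty(X)$, then $\|\bR\|_{p\to p}\le C(p,p_-)$.
\end{thm}

For a one-dimensional system of Friedrichs type, let $p_-$ be the least exponent in $[1,2]$ with $\E_{p_-}\ge0$. This inequality passes to products by Fubini's theorem. So $\|\bR^{(d)}\|_{p\to p}$ is bounded in $d$ for $p_-<p\le2$. By Proposition \ref{pro:form} and Theorem \ref{thm:main}(b), it grows exponentially for $1<p<p_-$.

Theorems \ref{thm:main} and \ref{thm:sharp} rest on the next two propositions, which are proved in Sections \ref{sec:sq} and \ref{sec:obs}. Put
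$$\mathcal Gf=\Big(\int_0^\infty|\delta P_tf|^2\,t\,dt\Big)^{1/2},\qquad\mathcal H\g=\Big(\int_0^\infty|\partial_tQ_t\g|^2\,t\,dt\Big)^{1/2}.$$

\begin{prop}\label{pro:sq}
Assume \eqref{A1s} and $\kappa=\kappa_p(L)<\infty$. Then, with an absolute constant $C$,
$$\|\mathcal Gf\|_p\le Cp^*\sqrt\kappa\,\|f\|_p,\qquad\|\mathcal H\g\|_{p'}\le Cp^*\|\g\|_{p'}.$$
\end{prop}

\begin{prop}\label{pro:obs}
Let $\Lambda$ be a self-adjoint operator on $L^2(X;\R^m)$ such that $e^{-t\Lambda}$ has norm at most $e^{-\ep t}$ on $L^1$ and on $L^2$, for some $\ep>0$. Let $T\colon L^2(X;\R^m)\to L^2(X;\R^n)$ be a linear contraction. Assume that $T\Lambda u=0$ a.e.\ on $\{u=0\}$ for each $u\in\Dom\Lambda$. Then $\|T\|_{p\to p}\le1/(p-1)$ for $1<p\le2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By \eqref{inter} we have $\delta P_tf=M^{1/2}Q_t\bR f$ and $\bR f\perp\ker M$. The spectral theorem then gives the formula of \cite{Wr},
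$$\sk{\bR f}{\g}=-4\int_0^\infty\sk{\delta P_tf}{\partial_tQ_t\g}\,t\,dt.$$
Hence $|\sk{\bR f}{\g}|\le4\|\mathcal Gf\|_p\|\mathcal H\g\|_{p'}$, and Proposition \ref{pro:sq} applies.

(b) Suppose first that $e^{-tL_1}$ does not contract $L^p$. By positivity there are $f,k\ge0$ in $L^2$ with $\|f\|_p=\|k\|_{p'}=1$ and a number $b>1$ such that $\sk{e^{-tL_1}f}{k}\ge b$ for $t$ in some interval. Fix $0\ne g\in C_c^\infty(X_1)$, and put $F=g\otimes f^{\otimes(d-1)}$ and $G=\delta_1g\otimes k^{\otimes(d-1)}$. Then
$$\sk{\delta_1(L+\ep)^{-1/2}F}{G}=\frac1{\sqrt\pi}\int_0^\infty e^{-\ep t}\sk{e^{-tN_1}\delta_1g}{\delta_1g}\sk{e^{-tL_1}f}{k}^{d-1}\frac{dt}{\sqrt t}.$$
The first inner product in the integral is positive and the second is non-negative. Moreover, $\|F\|_p\|G\|_{p'}$ does not depend on $d$. Letting $\ep\to0$ we obtain $\|\bR^{(d)}\|_{p\to p}\ge c\,b^d$.

Suppose now that $e^{-tL_1}$, and hence $e^{-tL}$, contracts $L^p$. Let $\mathcal N=\sup_d\|\bR^{(d)}\|_{p\to p}$, which we may assume finite. Take $f\in\D_p(L_1)$ with $\|f\|_p=1$. Since $f\in H^2_{\rm loc}$, both $\delta_1f$ and $L_1f$ vanish a.e.\ on $\{f=0\}$. Regard
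$$\xi=L_1f/f,\qquad\eta=|\delta_1f/f|^2$$
as random variables for the probability measure $|f|^pd\mu_1$. Then $\xi$ has a finite $p$-th moment, and $m=\mathbb E\xi\ge0$ by contractivity. Inequality \eqref{A2p} for $f$ reads $\mathbb E\eta\le\kappa m$.

For $u=f^{\otimes d}$ we have $Lu=u\sum\xi(x_i)$ and $|\delta u|^2=u^2\sum\eta(x_i)$. The law of large numbers in $L^p$ gives
$$\ep_d:=\|d^{-1}Lu-mu\|_p\to0.$$
By Duhamel's formula, $\|e^{-tL/d}u-e^{-tm}u\|_p\le\min(2,t\ep_d)$. We now use
\begin{equation}\label{sqrt}
\sqrt\lambda=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-t\lambda})\,t^{-3/2}\,dt
\end{equation}
to conclude that $d^{-1/2}\|L^{1/2}u\|_p\to\sqrt m$. On the other hand, the strong law and Fatou's lemma give $\liminf d^{-1/2}\|\delta u\|_p\ge(\mathbb E\eta)^{1/2}$. Since $\delta u=\bR^{(d)}L^{1/2}u$, it follows that $\mathbb E\eta\le\mathcal N^2m$. Thus $\kappa_p(L_1)\le\mathcal N^2$.

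The last assertion of the theorem follows from (a), (b) and Lemma \ref{lem:tensor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The contractions $\bR_\ep=\delta(L^{1/2}+\ep)^{-1}$ converge strongly to $\bR$ in $L^2$. By subordination, $P_t$ or $Q_t$ contracts $L^1$ whenever the corresponding heat semigroup does.

For $p\le2$ apply Proposition \ref{pro:obs} with $\Lambda=L^{1/2}+\ep$ and $T=\bR_\ep$, so that $T\Lambda u=\delta u$. For $p\ge2$ apply it at the exponent $p'$ with $\Lambda=M^{1/2}+\ep$ and $T=\bR_\ep^*$. In this case \eqref{inter} gives $T\Lambda\mathbf u=\sum\delta_i^*u_i$, which vanishes a.e.\ on $\{\mathbf u=0\}$. Duality and the limit $\ep\to0$ yield the two bounds. Their optimality is shown in Section \ref{sec:lag}.
\end{proof}

\section{Square function estimates}\label{sec:sq}

We prove Proposition \ref{pro:sq} with the help of two known results. Let $T_t$ be a strongly continuous semigroup of positive contractions on a space $L^s$, $1<s<\infty$, and let $\mathcal P_t$ be its subordinated Poisson semigroup. Akcoglu's theorem \cite{Ak}, applied to Riemann sums, gives
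\begin{equation}\label{akc}
\Big\|\sup_{\tau>0}\frac1\tau\int_0^\tau T_t|F|\,dt\Big\|_s\le s'\|F\|_s.
\end{equation}
Xu \cite[Theorem 1.2]{Xu} proved that, with an absolute constant $C$,
\begin{equation}\label{xu}
\Big\|\Big(\int_0^\infty|\partial_t\mathcal P_tF|^2\,t\,dt\Big)^{1/2}\Big\|_s\le C\max(\sqrt s,s')\|F\|_s.
\end{equation}

\subsection{The function $\mathcal G$ for $p\le2$}
Let $u(t)=P_tf$ and $\phi(t)=\|u(t)\|_p^p$. By subordination, $u$ is smooth on $(0,\infty)$ with values in $L^2\cap L^p$, and $u''=Lu$. In particular $u(t)\in\D_p$. By the convexity of $|\cdot|^p$, a second difference of $\phi$ at $t$ is at least $p$ times the pairing of $|u(t)|^{p-2}u(t)$ with the second difference of $u$. So, in the sense of distributions,
$$\phi''\ge p\int Lu\,|u|^{p-2}u\,d\mu\ge\frac p\kappa\int|\delta u|^2|u|^{p-2}\,d\mu.$$
Thus $\phi$ is convex and bounded, whence $\int_0^\infty t\,\phi''\le\phi(0)$. This gives
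$$\int_0^\infty\!\!\int_X|\delta u|^2|u|^{p-2}\,d\mu\,t\,dt\le\kappa\|f\|_p^p.$$
The subordination density has a decreasing integrable majorant. Hence $u^*=\sup_t|u(t)|$ satisfies $\|u^*\|_p\le Cp'\|f\|_p$, by \eqref{akc}. Since $(\mathcal Gf)^2\le(u^*)^{2-p}\int|\delta u|^2|u|^{p-2}\,t\,dt$, H\"older's inequality yields
$$\|\mathcal Gf\|_p\le\|u^*\|_p^{1-p/2}(\kappa\|f\|_p^p)^{1/2}\le C\sqrt{p'\kappa}\,\|f\|_p.$$

\subsection{The function $\mathcal G$ for $p>2$}
Write $f_t=e^{-tL}f$. Differentiating $\|f_t\|_p^p$ and using \eqref{A2p} we get
\begin{equation}\label{diss}
p\int_0^\infty\!\!\int_X|\delta f_t|^2|f_t|^{p-2}\,d\mu\,dt\le\kappa\|f\|_p^p.
\end{equation}
This holds first for $f\in\D_p$, and then on $L^2\cap L^p$ by Fatou's lemma.

Our first step is to separate the two factors in \eqref{diss}. Let $\zeta$ be a standard Gaussian vector in $\R^2$ and let $c=\mathbb E|\zeta_1|^{p-2}$. Splitting $y\in\R^2$ into parts parallel and orthogonal to $x\in\R^2$, we find
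$$\mathbb E\,(y\cdot\zeta)^2|x\cdot\zeta|^{p-2}\ge c|y|^2|x|^{p-2},\qquad\mathbb E|x\cdot\zeta|^p=(p-1)c|x|^p.$$
Apply \eqref{diss} to $\zeta_1f+\zeta_2k$, where $f,k\in L^2\cap L^p$, and take expectations. It follows that the left side of \eqref{carl} below is at most $\kappa(\|f\|_p^2+\|k\|_p^2)^{p/2}$. By homogeneity we may assume that $\|k\|_p=1$ and $\|f\|_p^2=1/p$. As $(1+1/p)^{p/2}\le2$, we obtain
\begin{equation}\label{carl}
\int_0^\infty\!\!\int_X|\delta f_t|^2|k_t|^{p-2}\,d\mu\,dt\le2p\kappa\|f\|_p^2\|k\|_p^{p-2}.
\end{equation}

The second step is to take for $k$ the square function itself. Let $f\in C_c^\infty(X)$, fix $\tau>0$, and put
$$S(t)=\int_t^\tau|\delta f_s|^2\,ds,\qquad k=S(0)^{1/2}.$$
By \eqref{inter} and \eqref{dom} we have $|\delta f_{s+t}|\le e^{-tL}|\delta f_s|$. In particular $k\in L^2\cap L^p$. Minkowski's inequality then gives, for $0<t<\tau$,
$$S(t)\le\int_0^\tau\big(e^{-tL}|\delta f_s|\big)^2ds\le k_t^2.$$
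Therefore, by \eqref{carl},
$$\frac2p\|k\|_p^p=\int_X\int_0^\tau|\delta f_t|^2S(t)^{p/2-1}\,dt\,d\mu\le2p\kappa\|f\|_p^2\|k\|_p^{p-2}.$$
Thus $\|k\|_p\le p\sqrt\kappa\|f\|_p$, uniformly in $\tau$.

Finally, the formula $P_tf=\pi^{-1/2}\int_0^\infty e^{-s}s^{-1/2}f_{t^2/4s}\,ds$ and Minkowski's inequality give $\mathcal Gf\le(\int_0^\infty|\delta f_t|^2dt)^{1/2}$. The estimate for $\mathcal G$ follows, and extends to $L^2\cap L^p$ by density.

\subsection{The function $\mathcal H$}
Consider $X\times\{-1,1\}^d$, with the uniform probability on the signs $\omega_i$. Let $\sigma_i$ be the operator which reverses $\omega_i$, and define
$$T_t=\prod_i\Big(\frac{e^{-tL_i}+e^{-tN_i}}2+\frac{e^{-tL_i}-e^{-tN_i}}2\,\sigma_i\Big).$$
The $i$-th factor acts as $e^{-tL_i}$ on functions even in $\omega_i$, and as $e^{-tN_i}$ on odd ones. So $T_t$ is a semigroup, and
$$T_t\sum\omega_ig_i=\sum\omega_ie^{-tM_i}g_i.$$
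By \eqref{A1s}, $T_t$ is a sum of sign changes composed with positive operators on $X$, and these operators add up to $e^{-tL}$. Hence $T_t$ is positive and
$$\|T_tF\|_{L^{p'}(d\omega)}\le e^{-tL}\|F\|_{L^{p'}(d\omega)}\quad\text{on }X.$$
By symmetry $e^{-tL}$ contracts $L^{p'}$, and therefore so does $T_t$.

Apply \eqref{xu} with $s=p'$ to $F=\sum\omega_ig_i$. By Khintchine's inequality in Hilbert space, the left side is at least an absolute multiple of $\|\mathcal H\g\|_{p'}$, while $\|F\|_{p'}\le\sqrt{p'}\|\g\|_{p'}$. Since $\sqrt{p'}\max(\sqrt{p'},p)\le2p^*$, the proof of Proposition \ref{pro:sq} is complete.

\section{The obstacle problem}\label{sec:obs}

Here we prove Proposition \ref{pro:obs}. We may assume that $p<2$ and $f\in L^1\cap L^2$.

\subsection{The decomposition}
We claim that $f=b+\Lambda u$, where $|b|\le1$, $|b|=1$ on $\Omega=\{u\ne0\}$, $b\in L^1$, and
\begin{equation}\label{mass}
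\int_{\Omega^c}|f-b|\,d\mu\le\int_\Omega(|f|-1)\,d\mu.
\end{equation}

For $h>0$ the resolvent $J=(I+h\Lambda)^{-1}$ is a strict contraction on $L^1$ and on $L^2$. Let $\pi$ be the nearest point map onto the unit ball of $\R^m$. Since $I-\pi$ is $1$-Lipschitz, the equation $z=f+J(z-\pi z)$ has a solution in $L^1\cap L^2$. Put $b_h=\pi z$ and $u_h=h(z-\pi z)$. From $|z|=|\pi z|+|z-\pi z|$ we get $\|b_h\|_1\le\|f\|_1$. Moreover,
$$u_h=(\Lambda^{-1}+h)(f-b_h),\qquad\sk{b_h}{u_h}=\|u_h\|_1.$$

Along a sequence $h\to0$, the functions $b_h$ converge weakly in $L^2$ to some $b$ with $|b|\le1$ and $\|b\|_1\le\|f\|_1$. Then $u_h$ converges weakly to $u=\Lambda^{-1}(f-b)\in L^1$. The $L^1$ norm and the form of $\Lambda^{-1}$ are weakly lower semicontinuous, so
$$\|u\|_1\le\liminf\sk{b_h}{\Lambda^{-1}(f-b_h)}\le\sk bu.$$
Hence $b=u/|u|$ on $\Omega$.

The orbit of $\Lambda u\in L^1\cap L^2$ under $e^{-t\Lambda}$ is continuous at $0$ in $L^1$, because it is continuous in $L^2$ and its $L^1$ norm does not increase. Thus
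$$\|u-t\Lambda u\|_1=\|e^{-t\Lambda}u\|_1+o(t)\le\|u\|_1+o(t).$$
Taking the right derivative at $t=0$ we obtain $\int_{\Omega^c}|\Lambda u|\le\int_\Omega b\cdot\Lambda u$. This implies \eqref{mass}.

\subsection{Burkholder's function}
For $x,y\ge0$ let
$$U(x,y)=\begin{cases}y^2-x^2,&x+y\le1,\\1-2x,&x+y>1.\end{cases}$$
One checks directly that
$$U(x,0)\le U(x,y)\le\min\big(1-2x,\ y^2+U(x,0)\big),$$
and that $U(\cdot,0)$ is $2$-Lipschitz. Off $\Omega$ we have $Tf=Tb$ a.e. Consequently,
$$U(|f|,|Tf|)\le\begin{cases}-|b|^2-2(|f|-1)&\text{on }\Omega,\\|Tb|^2-|b|^2+2|f-b|&\text{off }\Omega.\end{cases}$$
By \eqref{mass} and $\|Tb\|_2\le\|b\|_2$, we get $\int U(|f|,|Tf|)\,d\mu\le0$.

Apply this to $f/\lambda$ and integrate against $\lambda^{p-1}d\lambda$. The order of integration may be changed because $U(x,y)\ge-\min(x^2,2x)$. A computation gives
$$\int_0^\infty U\Big(\frac x\lambda,\frac y\lambda\Big)\lambda^{p-1}d\lambda=\frac2{p(2-p)}\,W(x,y),$$
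where $W(x,y)=(x+y)^{p-1}\big(y-\frac x{p-1}\big)$. Thus $\int W(|f|,|Tf|)\,d\mu\le0$. Burkholder's inequality \cite{Bu} states that
$$y^p-(p-1)^{-p}x^p\le p(1-1/p^*)^{p-1}W(x,y),\qquad1<p\le2.$$
It now gives $\|Tf\|_p\le\|f\|_p/(p-1)$, as required.

\section{Estimates without the commutator condition}\label{sec:free}

In this section we prove Theorem \ref{thm:free}. The constants depend only on $p$ and $p_-$.

We may assume that $A>0$, since $\delta(L+\ep)^{-1/2}\to\bR$ strongly. Exhaust $X$ by relatively compact boxes with Dirichlet conditions. By monotone convergence of forms, the corresponding operators $L^{-1/2}$ converge strongly in $L^2$. So the Riesz transforms converge in the sense of distributions, and a uniform $L^p$ bound passes to the limit. We therefore assume that $X$ is such a box.

Let $\rho>0$ be a smooth function with $\delta\rho=0$, and put $dm=\rho^pd\mu$. Then $\rho^{-1}\delta\rho=\dd$ as operators. Define
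$$\mathcal L=\rho^{-1}L\rho=\sum(\dd_i^*+2q_i)\dd_i+A,\qquad H=\sum(\dd_i^*+pq_i)\dd_i+A,$$
so that $\mathcal L-H=(2-p)\,q\cdot\dd$. The operator $H$ is associated with the Dirichlet form $\int(|\dd\phi|^2+A\phi^2)\,dm$. By Theorem \ref{thm:sharp}, $\dd H^{-1/2}$ has norm at most $1/(p-1)$ on $L^p(m)$. Since $\bR f=\rho\,\dd\mathcal L^{-1/2}(f/\rho)$, it remains to bound $H^{1/2}\mathcal L^{-1/2}$ on $L^p(m)$.

The hypothesis says that $\gamma\|\dd h\|_2\le\theta\,\E(h)^{1/2}$, where $\theta=\gamma/(2/p_--1)<1$. Recalling that $\frac2p\dd h+qh=\delta h+\gamma\dd h$, we deduce
\begin{equation}\label{equiv}
\|qh\|_2^2\le C\E(h),\qquad\E(h)\simeq\E_p(h)\simeq\|\tfrac2p\dd h+qh\|_2^2+A\|h\|_2^2.
\end{equation}
For $F,G\in C_c^\infty(X)$ put $F_t=e^{-t\mathcal L}F$ and $G_s=e^{-sH}G$, and let
$$\alpha(t)^p=\int|q|^{2-p}|\dd F_t|^p\,dm,\qquad\beta(s)^{p'}=\int|q|^2|G_s|^{p'}\,dm.$$

By \eqref{equiv}, inequality \eqref{trunc} holds with $\kappa=C$ and with $|q|^2|f|^p$ added to the integrand. By Young's inequality the new integrand dominates $|q|^{2-p}|\delta f|^p$. Integrating along the orbit $e^{-tL}(\rho F)$, as in \eqref{diss}, we obtain
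$$\|\alpha\|_{L^p(0,\infty)}\le C\|F\|_{L^p(m)}.$$

For $h=\rho^{p/2}\phi$ we have $\rho^{p/2}\dd\phi=\frac p2(\frac2p\dd h+qh)$. Hence \eqref{equiv} gives
$$\int|q|^2\phi^2\,dm\le C\int(|\dd\phi|^2+A\phi^2)\,dm.$$
With $\phi=|G_s|^{p'/2}$ this yields $\beta(s)^{p'}\le-C\,\partial_s\|G_s\|^{p'}_{L^{p'}(m)}$. Therefore
$$\|\beta\|_{L^{p'}(0,\infty)}\le C\|G\|_{L^{p'}(m)}.$$

Next, \eqref{sqrt} and Duhamel's formula give
$$\mathcal L^{1/2}-H^{1/2}=\frac1{2\sqrt\pi}\int_0^\infty\!\!\int_0^\infty(s+t)^{-3/2}e^{-sH}(\mathcal L-H)e^{-t\mathcal L}\,ds\,dt.$$
Apply this to $\mathcal L^{-1/2}F=\pi^{-1/2}\int_0^\infty\tau^{-1/2}F_\tau\,d\tau$. The result is
$$F-H^{1/2}\mathcal L^{-1/2}F=\frac{2-p}\pi\int_0^\infty\!\!\int_0^\infty\frac{\sqrt{t/s}}{s+t}\,e^{-sH}(q\cdot\dd F_t)\,ds\,dt.$$
These integrals converge in $L^2$, since on the box $q$ is bounded and both semigroups decay exponentially.

By H\"older's inequality, $|\int(q\cdot\dd F_t)\,G_s\,dm|\le\alpha(t)\beta(s)$. The kernel above is homogeneous of degree $-1$. Hence the Schur test bounds the pairing of the right side with $G$ by
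$$\frac{2-p}\pi\int_0^\infty\frac{s^{-1/2-1/p'}}{1+s}\,ds\ \|\alpha\|_p\|\beta\|_{p'}.$$
The integral is finite because $p<2$. This proves Theorem \ref{thm:free}.

\section{Examples}\label{sec:exa}

Wherever the main theorem of \cite{Wr} applies, \eqref{wrobel} replaces its factor $24(1+\sqrt K)$ by $1$. Below we prove the optimality in Theorem \ref{thm:sharp}, and then discuss two systems for which \eqref{A2} fails.

\subsection{Laguerre operator -- Laguerre polynomial expansions}\label{sec:lag}
Let $d=1$, $X=(0,\infty)$, $w=x^{\nu-1}e^{-x}$ with $\nu>0$, and $a=0$. Let $\delta=\sqrt x\,\partial_x$, closed from the polynomials. The semigroup is Markovian. With $\tau=1-e^{-t}$, it maps $e^{-sx}$ to
$$(1+s\tau)^{-\nu}\exp\Big(-\frac{s(1-\tau)x}{1+s\tau}\Big).$$
Fix $1<p\le2$ and $0<\sigma<\nu/p$. Let $f=x^{-\sigma}=\Gamma(\sigma)^{-1}\int_0^\infty s^{\sigma-1}e^{-sx}ds\in L^p$. By monotone convergence,
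$$-\bR f(x)=\frac{\sqrt x}{\sqrt\pi\,\Gamma(\sigma)}\int_0^\infty\!\!\int_0^\infty\frac{s^\sigma(1-\tau)}{\sqrt t\,(1+s\tau)^{\nu+1}}\exp\Big(-\frac{s(1-\tau)x}{1+s\tau}\Big)ds\,dt.$$
Substitute $s=S/x$ and $t=xT$, and let $x\to0$ and $\sigma\uparrow\sigma_0=\nu/p$. By Fatou's lemma, the lower limit of $|\bR f(x)|/f(x)$ is at least
$$\frac1{\sqrt\pi\,\Gamma(\sigma_0)}\int_0^\infty\!\!\int_0^\infty\frac{S^{\sigma_0}e^{-S/(1+ST)}}{\sqrt T\,(1+ST)^{\nu+1}}\,dS\,dT=\frac{\Gamma(\nu/p+\frac12)\,\Gamma(\nu/p')}{\Gamma(\nu/p)\,\Gamma(\nu/p'+\frac12)}.$$
The probability measures $f^pd\mu/\|f\|_p^p$ concentrate at $0$ as $\sigma\uparrow\sigma_0$. So this number is a lower bound for $\|\bR\|_{p\to p}$, and it tends to $1/(p-1)$ as $\nu\to0$.

Replacing $\delta$ by $\delta^*$ exchanges $L$ with $M$ and $\bR$ with $\bR^*$. This gives the optimality for $p\ge2$. These extremal systems do not satisfy \eqref{A1s}.

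\subsection{Harmonic oscillator -- Hermite function expansions}
Take $X_1=\R$, $w=1$, $\delta_1=\partial_x+x$ and $0\le a_1=a\le1$. Then
$$L=-\Delta+|x|^2-(1-a)d.$$
The system is of Friedrichs type and $N_1=L_1+2$, so \eqref{A1s} holds. Condition \eqref{A2} holds only for $a=1$.

\begin{thm}
Let $p\ne2$ and $s=2/\sqrt{pp'}$. Then $\sup_d\|\bR^{(d)}\|_{p\to p}$ is finite if and only if $a>1-s$. In that case it is comparable to $(a-1+s)^{-1/2}$, with constants depending only on $p$.
\end{thm}

\begin{proof}
In one dimension $\E_p(h)=\|sh'+xh\|_2^2+(a-1+s)\|h\|_2^2$, and
$$\|\tfrac2ph'+xh\|_2^2\le C_p\big(\|sh'+xh\|_2^2+\|h\|_2^2\big).$$
For $h=e^{-x^2/(2s)}$ we have $sh'+xh=0$ but $\frac2ph'+xh\ne0$. By Proposition \ref{pro:form}, $\kappa_p\simeq(a-1+s)^{-1}$ if $a>1-s$, and $\kappa_p=\infty$ otherwise. It remains to apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Jacobi operator -- Jacobi function expansions}
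Let $X_1=(0,\pi)$, $w=p_1=1$ and $\alpha,\beta\ge0$. Take $a_1=(\alpha+\beta+1)^2/4$ and
$$q^{\alpha,\beta}=-\frac{2\alpha+1}4\cot\frac x2+\frac{2\beta+1}4\tan\frac x2,$$
so that
$$r=\frac{4\alpha^2-1}{16\sin^2\frac x2}+\frac{4\beta^2-1}{16\cos^2\frac x2}.$$
The Jacobi functions diagonalize the Friedrichs extension, whose form we denote by $\E^{\alpha,\beta}$. The operator $N_1$ has parameters $\alpha+1,\beta+1$. It is essentially self-adjoint on $C_c^\infty(X_1)$ and has the larger potential, so \eqref{A1s} holds. The range treated in \cite{Wr} is $\alpha,\beta\ge1/2$.

\begin{thm}
For $1<p<2$, the norms $\|\bR^{(d)}\|_{p\to p}$ are bounded in $d$ if and only if $\min(\alpha,\beta)\ge1/p-1/2$. For $p>2$ they are bounded if and only if $\min(\alpha,\beta)>1/2-1/p$.
\end{thm}

\begin{proof}
If $\min(\alpha,\beta)<|\gamma|/2$, then $\E_p$ takes negative values, because the constant $1/4$ in Hardy's inequality is sharp. Otherwise define $\tilde\alpha\ge0$ by $\tilde\alpha^2=(\alpha^2-\gamma^2/4)/(1-\gamma^2)$, and $\tilde\beta$ likewise. Then
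$$\frac{\E_p(h)}{1-\gamma^2}=\E^{\tilde\alpha,\tilde\beta}(h)=\|h'+q^{\tilde\alpha,\tilde\beta}h\|_2^2+\frac{(\tilde\alpha+\tilde\beta+1)^2}4\|h\|_2^2.$$
Thus \eqref{hardy} holds with a finite constant exactly when $\|bh\|_2^2\le C\E^{\tilde\alpha,\tilde\beta}(h)$, where $b=q^{\alpha,\beta}-\frac2pq^{\tilde\alpha,\tilde\beta}$.

Near $0$ we have $b=c/x+O(1)$. If $\tilde\alpha>0$, this singularity is admissible, since $\E^{\tilde\alpha,\tilde\beta}-\E^{0,\tilde\beta}$ is the form of the potential $\tilde\alpha^2/(4\sin^2\frac x2)$. If $\tilde\alpha=0$, the sharpness of Hardy's inequality shows that it is admissible only when $c=0$. In that case $c=(\gamma-|\gamma|)/2$, which vanishes for $p<2$ and not for $p>2$. The endpoint $\pi$ is treated in the same way. Proposition \ref{pro:form} and Theorem \ref{thm:main} complete the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ak} M. A. Akcoglu, \emph{A pointwise ergodic theorem in $L_p$-spaces}, Canad. J. Math. 27 (1975), 1075--1082.
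\bibitem{Ar} N. Arcozzi, \emph{Riesz transforms on compact Lie groups, spheres and Gauss space}, Ark. Mat. 36 (1998), 201--231.
\bibitem{AO} J. Assaad, E. M. Ouhabaz, \emph{Riesz transforms of Schr\"odinger operators on manifolds}, J. Geom. Anal. 22 (2012), 1108--1136.
\bibitem{BHV} R. Ba\~nuelos, M. Hormozi, A. Volberg, \emph{Weak-type $(p,p)$ inequalities for Riesz transforms}, arXiv:2611.19539.
\bibitem{BO} R. Ba\~nuelos, A. Os\k{e}kowski, \emph{An exposition on Stein's $L^p$ inequality for the vector of Riesz transforms}, arXiv:2612.45083.
\bibitem{BW} R. Ba\~nuelos, G. Wang, \emph{Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms}, Duke Math. J. 80 (1995), 575--600.
\bibitem{Bu} D. L. Burkholder, \emph{Explorations in martingale theory and its applications}, Lecture Notes in Math. 1464, Springer, 1991, 1--66.
\bibitem{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.
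\bibitem{Dz} J. Dziuba\'nski, \emph{On dimension-free and potential-free estimates for Riesz transforms associated with Schr\"odinger operators}, arXiv:2412.19922.
\bibitem{HS} A. Hassell, A. Sikora, \emph{Riesz transforms in one dimension}, Indiana Univ. Math. J. 58 (2009), 823--852.
\bibitem{LSV} V. Liskevich, Z. Sobol, H. Vogt, \emph{On the $L_p$-theory of $C_0$-semigroups associated with second-order elliptic operators. II}, J. Funct. Anal. 193 (2002), 55--76.
\bibitem{NS1} A. Nowak, K. Stempak, \emph{$L^2$-theory of Riesz transforms for orthogonal expansions}, J. Fourier Anal. Appl. 12 (2006), 675--711.
\bibitem{NS2} A. Nowak, K. Stempak, \emph{A symmetrized conjugacy scheme for orthogonal expansions}, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013), 427--443.
\bibitem{Os} A. Os\k{e}kowski, \emph{Sharp Martingale and Semimartingale Inequalities}, Birkh\"auser, 2012.
\bibitem{Ou} E. M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators}, arXiv:2610.19469.
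\bibitem{OSS} Y. Ouyang, D. Spector, C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.
\bibitem{Po} A. Poggio, \emph{Bilinear embedding for divergence-form operators with negative potentials}, arXiv:2510.05714.
\bibitem{St1} E. M. Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. 9 (1983), 71--73.
\bibitem{St2} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.
\bibitem{Wr} B. Wr\'obel, \emph{Dimension-free $L^p$ estimates for vectors of Riesz transforms associated with orthogonal expansions}, Anal. PDE 11 (2018), 745--760; arXiv:1701.01889.
\bibitem{Xu} Q. Xu, \emph{Holomorphic functional calculus and vector-valued Littlewood--Paley--Stein theory for semigroups}, arXiv:2105.12175.
\end{thebibliography}

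\end{document}
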